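\documentclass[11pt]{amsart}
\usepackage{amssymb,algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Tm}{\mathbf{Tm}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qg}{\mathbb{Q}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\eq}{\approx}
\newcommand{\imp}{\Rightarrow}

\begin{document}

\title[Minimal Generating Sets for Admissibility]{Minimal Generating Sets for Admissibility:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
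Metcalfe and R\"othlisberger gave an algorithm that turns a finite set $\K$ of finite algebras into a finite set of finite algebras whose valid quasiequations are exactly the $\K$-admissible ones. They proved that the output is least in the multiset ordering of cardinalities, and is determined by this property up to isomorphism. We give a short, self-contained proof of this theorem, for the same algorithm, that uses no subdirect decomposition theory and no counting argument. The output is shown to be a normal form, depending only on the quasivariety to be generated. Minimality and uniqueness then follow from the inequality that makes the algorithm halt.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{validity} of a quasiequation in a finite set $\K$ of finite algebras can be read off from the operation tables. Its \emph{admissibility}, the property that every substitution making the premises valid also makes the conclusion valid, involves infinitely many substitutions. Admissibility does reduce to validity in a finite free algebra (see~\cite{Ryb97}), but that algebra is often enormous, and one would like to use the smallest algebras that serve the same purpose.

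Metcalfe and R\"othlisberger solved this problem in~\cite{MR13} (see also~\cite{Roe13}). Their algorithm \proc{MinGenSet} computes a generating set for a finitely generated quasivariety that is minimal in the multiset ordering, and unique with this property up to isomorphism. Their main theorem says that a second algorithm, \proc{AdmAlgs}, computes such a set for the quasivariety defined by the $\K$-admissible quasiequations. Cabrer, Freisberg, Metcalfe, and Priestley~\cite{CFMP} refined and dualized the algorithms, and Cabrer and Priestley~\cite{CP} applied the dual method to Sugihara algebras. Both papers rely on~\cite{MR13} for the existence and uniqueness of the minimal set.

The proof in~\cite{MR13} is built on relative subdirect irreducibility. It imports a subdirect decomposition theorem for quasivarieties~\cite{Cai80}, a theorem embedding the irreducible algebras into the generators~\cite[Proposition~3.1.6]{Gor98}, and Birkhoff's description of subdirect products by congruences. From these it derives a test for irreducibility. Minimality is then proved by comparing multiplicities of cardinalities and applying the pigeonhole principle, and uniqueness by a further argument.

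Our starting point is that the output never needs to be compared directly with a competing generating set. We \emph{run the algorithm on the competitor}. Every step lowers the multiset of cardinalities, so it is enough to know that the two runs end in isomorphic sets, and this follows by composing homomorphisms. The only facts we quote are that the multiset ordering is a well-ordering and the basic properties of free algebras. The description of minimal sets by subdirect irreducibility, which drives the original proof, becomes a corollary.

Several ingredients are borrowed. Both algorithms come from~\cite{MR13}, and our ``witnesses'' restate, for a pair of elements, the test performed by \proc{MinGenSet}. The idea of forcing an embedding by separating one pair underlies characteristic quasiequations (see~\cite[Section~2.4]{AC}). Embedding back and forth, as in Lemma~\ref{l:unique}, is a step of the original proof. Lemmas~\ref{l:sep} and~\ref{l:adm} are known, and arguments by unique normal forms are familiar from rewriting. Our contribution is to show that these elementary steps suffice for the whole theorem.

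Section~\ref{s:prelim} fixes notation. Section~\ref{s:fingen} treats \proc{MinGenSet}, and Section~\ref{s:adm} connects admissibility with free algebras. In Section~\ref{s:alg} we deduce the main result, Theorem~\ref{t:main}, and obtain as a by-product a one-pass procedure that computes no congruence lattices. Section~\ref{s:concl} contains some final remarks.

\section{Preliminaries}\label{s:prelim}

We refer to~\cite{BS81} for basic universal algebra. As for the finite algebras of~\cite{MR13}, the language is assumed to have finitely many operation symbols. Let $\Tm$ be the term algebra on the variables $x_1,x_2,\dots$, and regard an equation as a pair of terms. A \emph{quasiequation} $\Sigma\imp\varphi\eq\psi$, where $\Sigma$ is a finite set of equations, is \emph{valid} in a class $\K$ if $h(\varphi)=h(\psi)$ for every homomorphism $h$ from $\Tm$ to a member of $\K$ with $\Sigma\subseteq\ker h$. Validity of equations is the case $\Sigma=\emptyset$.

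The quasivariety $\Qg(\K)$ consists of the algebras that validate every quasiequation valid in $\K$. It is closed under subalgebras and isomorphic copies, and $\Qg(\K)=\Qg(\N)$ exactly when $\K$ and $\N$ validate the same quasiequations. A map $h$ \emph{separates} $a$ and $b$ if $h(a)\neq h(b)$.

\begin{lem}\label{l:sep}
A finite algebra $\A$ belongs to $\Qg(\K)$ if and only if any two distinct elements of $\A$ are separated by a homomorphism from $\A$ to a member of $\K$.
\end{lem}

\begin{proof}
Take a variable $y_a$ for each $a\in A$, and let $\Sigma$ consist of the equations $\star(y_{a_1},\dots,y_{a_k})\eq y_{\star(a_1,\dots,a_k)}$ recording the operation tables of $\A$. Solutions of $\Sigma$ in an algebra $\B$ are just homomorphisms $\A\to\B$. For $a\neq b$, the quasiequation $\Sigma\imp y_a\eq y_b$ fails in $\A$. If $\A\in\Qg(\K)$, it also fails in a member of $\K$, which gives the required homomorphism.

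Conversely, suppose that a quasiequation with conclusion $\varphi\eq\psi$ fails in $\A$ under $h$. Composing $h$ with a homomorphism that separates $h(\varphi)$ and $h(\psi)$ makes it fail in a member of $\K$.
\end{proof}

For a finite set or list $\M$ of finite algebras, let $\mu(\M)$ be the multiset of their cardinalities. Given two different finite multisets of natural numbers, consider the largest number whose multiplicities in them differ. The multiset with fewer copies of it is the smaller in the \emph{multiset ordering} $<_m$. This is a well-ordering~\cite{DM79}. Clearly, replacing one element by finitely many smaller numbers, possibly none, makes a multiset strictly smaller.

A \emph{generating set} for a quasivariety $\Q$ will mean a finite set $\M$ of finite algebras with $\Qg(\M)=\Q$. It is \emph{minimal} if $\mu(\M)$ is least among all such sets. We write $\M\cong\N$ if some bijection from $\M$ to $\N$ sends each algebra to an isomorphic one.

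\section{Finitely Generated Quasivarieties}\label{s:fingen}

Let $\M$ be a set or list of finite algebras. An \emph{$\M$-witness} of a finite algebra $\A$ is a pair of distinct elements of $\A$ such that every homomorphism from $\A$ to a member of $\M$ that separates them is injective. Call a finite set $\M$ of finite algebras \emph{reduced} if every member has an $\M$-witness and no member embeds into another.

\begin{lem}\label{l:transfer}
If $\N\subseteq\Qg(\M)$ consists of finite algebras, then every $\M$-witness is an $\N$-witness.
\end{lem}

\begin{proof}
Let $f\colon\A\to\B\in\N$ separate the $\M$-witness $(a,b)$. By Lemma~\ref{l:sep}, some $g\colon\B\to\C\in\M$ separates $f(a)$ and $f(b)$. Then $g\circ f$ is injective, and hence so is $f$.
\end{proof}

\begin{lem}\label{l:unique}
If $\M$ and $\N$ are reduced and $\Qg(\M)=\Qg(\N)$, then $\M\cong\N$.
\end{lem}

\begin{proof}
Let $\A\in\M$. By Lemma~\ref{l:sep}, some homomorphism $\A\to\B\in\N$ separates an $\M$-witness of $\A$, and by Lemma~\ref{l:transfer} it is an embedding. Symmetrically, $\B$ embeds into some $\C\in\M$. Then $\A$ embeds into $\C$, so $\C=\A$, and $\A\cong\B$ by finiteness. In the same way, each member of $\N$ is isomorphic to a member of $\M$. Since neither set contains two isomorphic algebras, $\M\cong\N$.
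\end{proof}

\begin{figure}[t]
\begin{algorithmic}[1]
\State let $\M$ list the members of $\K$, and put $i\gets 1$
\While{$\M$ has an $i$th entry $\A$}
  \State $S_1\gets\{\theta\in\Con(\A): \theta\neq\Delta_\A,\ \A/\theta\text{ embeds into }\A\}$
  \State $S_2\gets\{\theta\in\Con(\A): \theta\neq\Delta_\A,\ \A/\theta\text{ embeds into another entry}\}$
  \If{$\bigcap(S_1\cup S_2)=\Delta_\A$}
    \State append $\A/\theta$ for each $\theta\in S_1\setminus S_2$, and delete the $i$th entry
  \Else
    \State $i\gets i+1$
  \EndIf
\EndWhile
\For{each entry of $\M$ in turn}
  \State delete it if it embeds into another entry still present
\EndFor
\State \Return the set of entries of $\M$
\end{algorithmic}
\caption{The algorithm \proc{MinGenSet}$(\K)$ of~\cite{MR13}.}\label{f:min}
\end{figure}

Figure~\ref{f:min} restates \proc{MinGenSet}. Here $\Con(\A)$ is the set of congruences of $\A$, $\Delta_\A$ is the identity relation, and an empty intersection is $A\times A$. Note that $S_1\cup S_2$ is the set of kernels of the non-injective homomorphisms from $\A$ to entries of $\M$. So the $\M$-witnesses of $\A$ are the pairs in $\bigcap(S_1\cup S_2)\setminus\Delta_\A$, and line~5 asks whether $\A$ lacks a witness.

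\begin{lem}\label{l:run}
For any finite set $\K$ of finite algebras, $\proc{MinGenSet}(\K)$ halts and returns a reduced generating set $\K'$ for $\Qg(\K)$. Moreover, either $\K'=\K$ or $\mu(\K')<_m\mu(\K)$.
\end{lem}

\begin{proof}
Each change to the list replaces an entry $\A$ by finitely many smaller algebras, possibly none, and so strictly lowers $\mu(\M)$. Hence there are only finitely many changes. Between changes the algorithm advances along the list, so it halts.

Each change preserves $\Qg(\M)$. Indeed, the appended algebras embed into $\A$, and $\A$ belongs to the quasivariety generated by the new list. The latter is clear for line~12. For line~6 it follows from Lemma~\ref{l:sep}, because the congruences $\theta\in S_1\cup S_2$ intersect to $\Delta_\A$ and each $\A/\theta$ embeds into an entry of the new list.

The first loop passes over an entry only if that entry has a witness for the current list. By Lemma~\ref{l:transfer}, this is also a witness for all later lists. When the first loop ends, every entry has been passed over, and the second loop leaves no entry that embeds into another. So $\K'$ is reduced and, as the final list has no repetitions, $\mu(\K')=\mu(\M)$. This is below $\mu(\K)$ unless no change was made, in which case $\K'=\K$.
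\end{proof}

\begin{thm}\label{t:min}
Let $\K$ be a finite set of finite algebras, and let $\K'$ be the output of $\proc{MinGenSet}(\K)$. Every generating set $\N$ for $\Qg(\K)$ satisfies $\N\cong\K'$ or $\mu(\K')<_m\mu(\N)$. Thus $\K'$ is a minimal generating set for $\Qg(\K)$, and the only one up to isomorphism.
\end{thm}

\begin{proof}
Let $\N'$ be the output of $\proc{MinGenSet}(\N)$. Lemmas~\ref{l:unique} and~\ref{l:run} give $\N'\cong\K'$. By Lemma~\ref{l:run}, either $\N=\N'$ or $\mu(\K')=\mu(\N')<_m\mu(\N)$.
\end{proof}

We can also recover the criterion of~\cite[Section~3]{MR13}, although the main theorem does not need it. A finite algebra in a quasivariety $\Q$ is \emph{$\Q$-subdirectly irreducible} if it is isomorphic to a factor in each of its representations as a subdirect product of members of $\Q$. The empty product is allowed, so one-element algebras are excluded.

\begin{cor}\label{c:crit}
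The following are equivalent for a generating set $\M$ for $\Q$:
\begin{enumerate}
\item $\M$ is minimal.
\item $\M$ is reduced.
\item The members of $\M$ are $\Q$-subdirectly irreducible, and none embeds into another.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{t:min} and Lemmas~\ref{l:unique} and~\ref{l:run}, each of (1) and (2) is equivalent to $\M\cong\proc{MinGenSet}(\M)$. To compare (2) and (3), let $\A\in\M$. If $\A$ has an $\M$-witness, then in any subdirect representation over $\Q$ some projection separates it, and that projection is bijective by Lemma~\ref{l:transfer}. If $\A$ has none, then the non-injective homomorphisms from $\A$ to members of $\M$ represent $\A$ as a subdirect product of their images, all of which are smaller than $\A$.
\end{proof}

\section{Admissibility and Free Algebras}\label{s:adm}

An endomorphism $\sigma$ of $\Tm$ \emph{$\K$-unifies} an equation $\varphi\eq\psi$ if $\sigma(\varphi)\eq\sigma(\psi)$ is valid in $\K$. A quasiequation is \emph{$\K$-admissible} if every $\sigma$ that $\K$-unifies all its premises also $\K$-unifies its conclusion.

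For $\kappa\le\omega$, the \emph{free algebra} $\F_\K(\kappa)$ is the algebra of terms in the first $\kappa$ variables modulo the equations valid in $\K$; we allow $\kappa=0$ only if the language has constants. The following facts are standard~\cite[Chapter~II]{BS81}. Every equation valid in $\K$ is valid in $\F_\K(\kappa)$, and the converse holds for $\kappa=\omega$. Every member of $\K$ generated by at most $\kappa$ elements is a homomorphic image of $\F_\K(\kappa)$. Finally, if $\K$ is a finite set of finite algebras and $m<\omega$, then $\F_\K(m)$ is finite and computable, being isomorphic to the subalgebra of $\prod_{\A\in\K}\A^{A^m}$ generated by the $m$ projections.

The next lemma is a case of results in~\cite[Section~4]{MR13}. We prove it directly from the definitions.

\begin{lem}\label{l:adm}
Let $\N$ be a set of subalgebras of free algebras $\F_\K(\kappa)$, $\kappa\le\omega$, such that every equation valid in $\N$ is valid in $\K$. Then a quasiequation is $\K$-admissible if and only if it is valid in $\N$. In particular, $\Qg(\N)=\Qg(\F_\K(\omega))$.
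\end{lem}

\begin{proof}
Let $\Sigma\imp\varphi\eq\psi$ be $\K$-admissible, and let $h\colon\Tm\to\B\in\N$ satisfy $\Sigma\subseteq\ker h$. For each variable $x$, choose a term $\sigma(x)$ in the class $h(x)$. Then $h(t)$ is the class of $\sigma(t)$ for every term $t$, so $\ker h$ consists of the equations that $\sigma$ $\K$-unifies. Admissibility gives $h(\varphi)=h(\psi)$.

Conversely, let $\Sigma\imp\varphi\eq\psi$ be valid in $\N$, and let $\sigma$ $\K$-unify every equation of $\Sigma$. Equations valid in $\K$ are valid in $\N$. So for every $h\colon\Tm\to\B\in\N$ we have $\Sigma\subseteq\ker(h\circ\sigma)$, and therefore $h(\sigma(\varphi))=h(\sigma(\psi))$. Thus $\sigma(\varphi)\eq\sigma(\psi)$ is valid in $\N$, and hence in $\K$.

The last claim follows because $\{\F_\K(\omega)\}$ also satisfies the hypothesis.
\end{proof}

\section{Algorithms and Examples}\label{s:alg}

Figure~\ref{f:adm} restates \proc{AdmAlgs}, with its subroutines \proc{Free} (line~3) and \proc{SubPreHom} (lines~4--6) written out.\footnote{One sentence describing \proc{SubPreHom} in~\cite{MR13} reverses the direction of the homomorphism. We follow the surrounding text there, in which $\A$ is the image.}

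\begin{figure}[t]
\begin{algorithmic}[1]
\State $\D\gets\proc{MinGenSet}(\K)$ and $\N\gets\emptyset$
\For{each $\A\in\D$}
  \State $\B\gets\F_\D(m)$, with $m$ least such that $\F_\D(m)$ maps onto $\A$
  \While{some proper subalgebra of $\B$ maps onto $\A$}
    \State replace $\B$ by such a subalgebra
  \EndWhile
  \State add $\B$ to $\N$
\EndFor
\State \Return $\proc{MinGenSet}(\N)$
\end{algorithmic}
\caption{The algorithm \proc{AdmAlgs}$(\K)$ of~\cite{MR13}. ``Maps onto'' means ``has a surjective homomorphism to''.}\label{f:adm}
\end{figure}

\begin{thm}[Metcalfe and R\"othlisberger]\label{t:main}
Let $\K$ be a finite set of finite algebras. Then $\proc{AdmAlgs}(\K)$ halts, and its output $\M$ is the minimal generating set for $\Qg(\F_\K(\omega))$, unique up to isomorphism. That is, validity in $\M$ coincides with $\K$-admissibility, and any finite set $\M'$ of finite algebras with this property satisfies $\M'\cong\M$ or $\mu(\M)<_m\mu(\M')$.
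\end{thm}

\begin{proof}
By Lemma~\ref{l:run}, line~1 halts and $\D$ validates the same equations as $\K$, so the two sets have the same free algebras. The search in line~3 succeeds with $m\le|A|$, and the finite algebra $\B$ can shrink only finitely often. The resulting set $\N$ consists of finite subalgebras of free algebras of $\K$, and each member of $\D$ is a homomorphic image of one of them. So every equation valid in $\N$ is valid in $\D$, and hence in $\K$. By Lemma~\ref{l:adm}, $\N$ generates $\Qg(\F_\K(\omega))$, and the quasiequations valid in this quasivariety are the $\K$-admissible ones. Now apply Lemma~\ref{l:run} and Theorem~\ref{t:min} to $\N$.
\end{proof}

This completes the proof of the main theorem. By Corollary~\ref{c:crit}, any other way of reaching a reduced generating set gives the same answer. Here is one that needs only deletions.

\begin{prop}\label{p:pass}
Let $\K$ be a finite set of finite algebras, each generated by at most $n\ge1$ elements, and let $\F=\F_\K(n)$. List the subalgebras of $\F$ generated by $n$-tuples in order of non-increasing size. Go through the list once, deleting an entry whenever any two distinct elements of it are separated by a homomorphism to some other entry still present. The surviving entries form the minimal generating set for $\Qg(\F_\K(\omega))$.
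\end{prop}

\begin{proof}
The initial list contains $\F$, which maps onto each member of $\K$. So it generates $\Qg(\F_\K(\omega))$ by Lemma~\ref{l:adm}, and by Lemma~\ref{l:sep} the deletions preserve this.

A survivor $\A$ has elements $a\neq b$ that are not separated by any homomorphism to another entry present when $\A$ was examined. In particular, $\A$ embeds into no other survivor. The image of a non-injective homomorphism from $\A$ to a survivor is a subalgebra of $\F$ generated by an $n$-tuple and smaller than $\A$. It comes later in the list, so it was still present, and the homomorphism does not separate $a$ and $b$. Hence the set of survivors is reduced, and Corollary~\ref{c:crit} applies.
\end{proof}

The list has at most $|F|^n$ entries, and a homomorphism between two entries is determined by its values on $n$ generators. For a fixed language and fixed $n$, this procedure therefore runs in time polynomial in $|F|$, once the tables of $\F$ are given.

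\begin{exa}
The three-element Kleene algebra is generated by its middle element, so we may take $n=1$. The free algebra $\F$ has the six elements $0,c,x,\lnot x,\lnot c,1$, where $c=x\land\lnot x$. The list consists of $\F$, the chain $\C$ on $\{0,c,\lnot c,1\}$, and $\{0,1\}$. The homomorphisms $\F\to\C$ given by $x\mapsto c$ and $x\mapsto\lnot c$ together separate all pairs, so $\F$ is deleted. Every homomorphism from $\C$ to $\{0,1\}$ sends $c=c\land\lnot c$ to $0$, so $\C$ survives. Its subalgebra $\{0,1\}$ is then deleted. We are left with the four-element chain found in~\cite{MR13}.
\end{exa}

\section{Concluding Remarks}\label{s:concl}

The multiset ordering enters the proof only through the fact that each change made by \proc{MinGenSet} lowers it. Once the algorithm is known to halt, the proof of Theorem~\ref{t:min} shows that its output is also the unique minimum for any other isomorphism-invariant measure on finite lists of algebras that is strictly lowered by these changes and ignores the order of the entries.

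Proposition~\ref{p:pass} avoids congruence lattices, but it still requires the free algebra, whose size may be doubly exponential in $n$. That is the obstacle addressed by the duality methods of~\cite{CFMP,CP}, and the argument given here does not remove it.

\begin{thebibliography}{10}

\bibitem{AC}
P.~Aglian\`o and A.~Citkin.
\newblock Structural completeness in quasivarieties.
\newblock arXiv:2401.02754, 2024.

\bibitem{BS81}
S.~Burris and H.~P. Sankappanavar.
\newblock {\em A Course in Universal Algebra}.
\newblock Springer, 1981.

\bibitem{CFMP}
L.~M. Cabrer, B.~Freisberg, G.~Metcalfe, and H.~A. Priestley.
\newblock Checking admissibility using natural dualities.
\newblock arXiv:1801.02046, 2018.

\bibitem{CP}
L.~M. Cabrer and H.~A. Priestley.
\newblock Sugihara algebras: admissibility algebras via the Test Spaces Method.
\newblock arXiv:1809.07816, 2018.

\bibitem{Cai80}
X.~Caicedo.
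\newblock The subdirect decomposition theorem for classes of structures closed under direct limits.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 30(2):171--179, 1980/81.

\bibitem{DM79}
N.~Dershowitz and Z.~Manna.
\newblock Proving termination with multiset orderings.
\newblock {\em Commun. ACM}, 22:465--476, 1979.

\bibitem{Gor98}
V.~A. Gorbunov.
\newblock {\em Algebraic Theory of Quasivarieties}.
\newblock Springer, 1998.

\bibitem{MR13}
G.~Metcalfe and C.~R\"othlisberger.
\newblock Admissibility in finitely generated quasivarieties.
\newblock {\em Log. Methods Comput. Sci.}, 9(2:09):1--19, 2013. arXiv:1305.3530.

\bibitem{Roe13}
C.~R\"othlisberger.
\newblock {\em Admissibility in Finitely Generated Quasivarieties}.
\newblock PhD thesis, University of Bern, 2013.

\bibitem{Ryb97}
V.~Rybakov.
\newblock {\em Admissibility of Logical Inference Rules}.
\newblock Elsevier, 1997.

\end{thebibliography}

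\end{document}
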